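\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Adual}{\widehat{A}}
\newcommand{\HH}{{\operatorname{H}}}
\newcommand{\RR}{{\operatorname{R}}}
\newcommand{\tensor}{\otimes}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\HOM}{\bf Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
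\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Self cup products in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil pairing, theta characteristic, Steenrod square, Wu class}

\begin{abstract}
We express the self cup product of a cohomology class of any degree, with coefficients in a mod~$2$ local system carrying a symmetric pairing, through characteristic classes of the pairing. For abelian schemes over $\Z[1/2]$-schemes this extends the Poonen--Rains formula from $\HH^1$ to all $\HH^n$. In even degree the self cup product in $\HH^{2n}(\G_m)$ vanishes over any base. In each odd degree $n\ge 3$ a new class is needed, and $2$ must be inverted.
\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}

Let $M$ be a local system of $\F_2$-vector spaces of finite rank on a site, with a symmetric pairing $\beta\colon M\tensor M\to\F_2$. We construct classes $c_j(\beta)\in\HH^j(M^\vee)$ such that
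\[
	x\cup_\beta x=\sum_{j=0}^n \Sq^{n-j}\bigl(x\cup c_j(\beta)\bigr)
\]
for every $n$ and every $x\in\HH^n(M)$. This is Theorem~\ref{T:general}. It applies in particular to group cohomology and to \'etale cohomology.

The application we have in mind concerns an abelian scheme $A\to S$ with a self-dual homomorphism $\lambda\colon A\to\Adual$. The Weil pairing $e_2^\lambda$ on $A[2]$ gives a cup product
\[
	\cup_\lambda\colon \HH^n(S,A[2])\times\HH^n(S,A[2])\to\HH^{2n}(S,\mu_2)\to\HH^{2n}(S,\G_m).
\]
For $n=1$, Poonen and Rains \cite[Theorem~3.4]{PR} proved that $x\cup_\lambda x=x\cup c_\lambda$ in $\HH^2(S,\G_m)$, where $c_\lambda\in\HH^1(S,\Adual[2])$ is the class of the torsor of symmetric line sheaves inducing $\lambda$. We treat all $n$.

If $n$ is even, then $x\cup_\lambda x=0$ in $\HH^{2n}(S,\G_m)$. This holds for any $S$, and with $A[m]$ in place of $A[2]$ (Theorem~\ref{T:even}). If $2$ is invertible on $S$, then $c_\lambda$ is the first of a sequence of classes $c_{\lambda,j}\in\HH^j(S,\Adual[2])$, for $j=1,3,5,\dots$, and for every $n$ we have
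\begin{equation}\label{E:main}
	x\cup_\lambda x=\sum_{\substack{1\le j\le n\\ j\text{ odd}}}\ \sum_{a=0}^{n-j}\rho^a\,\Sq^{n-j-a}(x\cup c_{\lambda,j})
\end{equation}
in $\HH^{2n}(S,\mu_2)$, where $\rho$ is the Kummer class of $-1$ (Theorem~\ref{T:main}). Over a field the Steenrod squares can be eliminated: there is one explicit class $\gamma_{\lambda,n}\in\HH^n(\Adual[2])$ with $x\cup_\lambda x=x\cup\gamma_{\lambda,n}$ (Corollary~\ref{C:field}). For the Jacobian of a curve having a point of odd degree, over a field of characteristic not $2$, the class $c_\calT$ of the theta characteristic torsor governs all degrees:
\[
	x\cup_\lambda x=n\,\rho^{n-1}\,(x\cup_\lambda c_\calT).
\]
(See Theorem~\ref{T:Jacobian}.)

Two constructions show that \eqref{E:main} can be neither shortened nor extended to all bases. Fix an odd $n\ge3$. Theorem~\ref{T:needed} gives a principally polarized abelian variety for which $c_{\lambda,j}=0$ for all $j\ne n$, and yet some $x\in\HH^n(A[2])$ has nonzero square. Theorem~\ref{T:char 2} shows that, unlike the formula for $n=1$, \eqref{E:main} has no analogue in characteristic~$2$, even for elliptic curves.

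Since \cite{PR}, the class $c_\lambda$ has been shown by Petrov and Skorobogatov \cite{PS} to control a differential in the Hochschild--Serre spectral sequence of $A$. Steenrod squares were brought to bear on arithmetic duality pairings by Feng \cite{Feng}, and in characteristic~$2$ by Carmeli and Feng \cite{CF}; further \'etale Wu formulas are proved in \cite{Benoist} and \cite{CSZ}. Those formulas concern Tate twists of constant coefficients, and we use the one in \cite{Benoist} for Jacobians. We know of no earlier formula for $x\cup_\lambda x$ with $n\ge2$. The topological sources of our method are listed in Remark~\ref{R:sources}.

%****************************************************************************
\section{Wu classes of a symmetric pairing}\label{S:algebra}

\subsection{Cochains}

Fix a site $\calC$. For an abelian sheaf $F$ and a hypercovering $U_\bullet$ of the final object of the topos, put $C^p(F):=F(U_p)$. By Verdier's theorem \cite[Expos\'e~V, 7.4.1]{SGA4}, $\HH^p(F)$ is the direct limit over $U_\bullet$ of the cohomology of $C^\bullet(F)$. If $F'\to F$ is surjective, then a cochain of $F$ lifts to $F'$ after $U_\bullet$ is refined. We make such refinements without comment. For group cohomology one may use the standard cochains instead, and no refinement is needed.

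Let $\tau$ denote the interchange of two tensor factors. Steenrod's formulas \cite{Steenrod} involve only face maps, so they define natural products
\[
	\cup_i\colon C^p(F)\tensor C^q(G)\to C^{p+q-i}(F\tensor G).
\]
Here $\cup_0=\cup$, and $\cup_i=0$ unless $0\le i\le\min(p,q)$. If $p=q=i$, then $a\cup_i b=\pm a\tensor b$. The coboundary formula \cite[Theorem~5.1]{Steenrod} reads
\begin{equation}\label{E:Steenrod}
\begin{split}
	d(a\cup_i b)={}&(-1)^{p+q-i}\,a\cup_{i-1}b+(-1)^{pq+p+q}\,\tau(b\cup_{i-1}a)\\
	&+da\cup_i b+(-1)^p\,a\cup_i db.
\end{split}
\end{equation}
The Steenrod squares of a cocycle $y\in C^j(\F_2)$ are the classes $\Sq^r y:=[y\cup_{j-r}y]$. On the \'etale site these are the operations used in \cite{Feng} and \cite{Benoist}.

\subsection{Sheaves with an involution}

Let $F$ be a sheaf of $\F_2$-vector spaces with an involution $\tau$. Its $\Z/2$-equivariant cohomology $\HH^*_\tau(F)$ is computed by $C^\bullet(F)[t]$, where $t$ has degree $1$ and the differential is
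\[
	D:=d+(1+\tau)t.
\]
The cup product is given by $(at^i)(bt^j)=(a\cup\tau^i b)t^{i+j}$. Put $\RR^*(F):=\HH^*_\tau(F)[t^{-1}]$. A class in $\RR^m(F)$ is represented by a finite sum $\sum_p z_pt^{m-p}$ with $z_p\in C^p(F)$; we call $z_p$ the component of \defi{level} $p$. Let $\Fil^p\subseteq\RR^*(F)$ consist of the classes having a representative with no component of level less than $p$. Then $\Fil^0=\RR^*(F)$, and the filtration is compatible with products and with maps of sheaves. For example, $\RR^*(\F_2)=\HH^*(\F_2)[t^{\pm1}]$, with $\Fil^p=\HH^{\ge p}(\F_2)[t^{\pm1}]$.

Let $W$ be a sheaf of $\F_2$-vector spaces, and let $y\in C^j(W)$ be a cocycle. By \eqref{E:Steenrod},
\[
	P(y):=\sum_{i=0}^j(y\cup_i y)\,t^i
\]
is a cocycle of degree $2j$ in $C^\bullet(W\tensor W)[t]$. Its lowest component is $y\tensor y$, of level $j$. This is Steenrod's total square. Its class depends only on the class of $y$, and
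\begin{equation}\label{E:Cartan}
	P(x\cup y)=P(x)P(y)
\end{equation}
in equivariant cohomology, once the tensor factors are reordered. (See \cite[Chapter~VII]{SE}. The homotopies that prove these facts come from acyclic carriers in tensor powers of the chain complex of a simplex, so they apply to any coefficients.) For $W=\F_2$ we have $P(y)=\sum_r\Sq^r(y)\,t^{j-r}$.

For cocycles $y,y'$ of $W$, of any degrees, \eqref{E:Steenrod} gives
\begin{equation}\label{E:cross terms}
	\sum_i(y\cup_i y'+y'\cup_i y)\,t^i=D\Bigl(\sum_i\tau(y\cup_i y')\,t^{i-1}\Bigr).
\end{equation}
In particular $P\colon\HH^j(W)\to\RR^{2j}(W\tensor W)$ is additive.

From now on, $M$ is a locally free sheaf of $\F_2$-vector spaces of finite rank, and $W:=M^\vee=\HOM(M,\F_2)$. Sections of $W\tensor W$ are bilinear forms on $M$. There is an exact sequence
\begin{equation}\label{E:nu}
	W\tensor W\xrightarrow{1+\tau}(W\tensor W)^\tau\xrightarrow{\ \nu\ }W\to0,
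\end{equation}
where $\nu(b)$ is the linear form $m\mapsto b(m,m)$. Note that $\nu(w\tensor w)=w$.

\begin{lemma}\label{L:graded}
For $m\in\Z$ and $p\ge0$, the map $y\mapsto P(y)t^{m-2p}$ is an isomorphism from $\HH^p(W)$ to the degree $m$ part of $\Fil^p/\Fil^{p+1}$ for the sheaf $W\tensor W$.
\end{lemma}

\begin{proof}
We begin with a reduction step. Let $z=\sum_{i\ge r}z_it^{\ell-i}$ be a cochain such that $Dz$ has no component of level $\le r+1$. Then $(1+\tau)z_r=0$ and $dz_r=(1+\tau)z_{r+1}$. So $v:=\nu(z_r)$ is defined and is a cocycle. By \eqref{E:nu}, $z_r-v\tensor v=(1+\tau)w$ for some $w\in C^r(W\tensor W)$. The cochain
\begin{equation}\label{E:reduction}
	z-P(v)t^{\ell-2r}-D(wt^{\ell-r-1})
\end{equation}
has the same coboundary as $z$, and has no component of level $\le r$.

Applying this step to a cocycle, with $r=p$, proves surjectivity. For injectivity, suppose that $P(y)t^{m-2p}=z'+Dz$, where $z'$ has no component of level $\le p$. Then $Dz$ has no component of level $<p$. Applying the step for $r=0,\dots,p-2$, we may assume that $z$ has no component of level $<p-1$. The components of levels $p-1$ and $p$ now give
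\[
	(1+\tau)z_{p-1}=0,\qquad y\tensor y=dz_{p-1}+(1+\tau)z_p.
\]
Applying $\nu$ yields $y=d\,\nu(z_{p-1})$.
\end{proof}

\subsection{The self cup product formula}

Write $\approx$ for congruence modulo $\Fil^N$ for every $N$; such a congruence may involve a series whose terms tend to $0$ for the filtration. A symmetric pairing $\beta\colon M\tensor M\to\F_2$ is a $\tau$-invariant global section of $W\tensor W$, so it has a class in $\RR^0(W\tensor W)$.

\begin{definition}
The \defi{Wu classes} of $\beta$ are the classes $c_j=c_j(\beta)\in\HH^j(W)$ such that
\begin{equation}\label{E:Wu}
	\beta\approx\sum_{j\ge0}P(c_j)\,t^{-2j}.
\end{equation}
\end{definition}

By Lemma~\ref{L:graded} and induction on $j$, they exist and are unique. Uniqueness shows that they are additive in $\beta$ and commute with pullback along morphisms of topoi.

\begin{theorem}\label{T:general}
For every $n\ge0$ and $x\in\HH^n(M)$,
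\[
	x\cup_\beta x=\sum_{j=0}^n\Sq^{n-j}\bigl(x\cup c_j(\beta)\bigr)
\]
in $\HH^{2n}(\F_2)$, where the cup products on the right come from evaluation $M\tensor W\to\F_2$.
\end{theorem}

\begin{proof}
Multiply \eqref{E:Wu} on the left by $P(x)$, and apply the equivariant evaluation map $(M\tensor M)\tensor(W\tensor W)\to\F_2$. By \eqref{E:Cartan} we obtain
\[
	\sum_i\beta(x\cup_i x)\,t^i\approx\sum_jP(x\cup c_j)\,t^{-2j}=\sum_{j,r}\Sq^r(x\cup c_j)\,t^{n-j-r}
\]
in $\HH^*(\F_2)[t^{\pm1}]$. Work modulo $\Fil^{2n+1}$ and compare the coefficients of $t^0$.
\end{proof}

\begin{proposition}\label{P:first classes}
The class $c_0(\beta)$ is the linear form $m\mapsto\beta(m,m)$. If $\beta$ is alternating, then $c_1(\beta)$ is the class of the $W$-torsor of quadratic forms $q\colon M\to\F_2$ with $q(m+m')-q(m)-q(m')=\beta(m,m')$.
\end{proposition}

\begin{proof}
The step \eqref{E:reduction} gives $c_0=\nu(\beta)$. If this is $0$, write $\beta=(1+\tau)B$ with $B\in C^0(W\tensor W)$. Then $\beta-D(Bt^{-1})=(dB)t^{-1}$, so $c_1$ is represented by $\nu(dB)$. This is the coboundary of the local section $q(m):=B(m,m)$ of the torsor.
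\end{proof}

\begin{remark}\label{R:sources}
For $n=1$ and alternating $\beta$, Theorem~\ref{T:general} is thus a case of \cite[Corollary~2.8]{PR}, which allows more general sheaves. The idea behind \eqref{E:Wu} comes from topology: the Wu classes of a closed manifold appear when the equivariant class of the diagonal is expanded in total squares (cf.~\cite{Haefliger}). Ranicki \cite{Ranicki} and Weiss \cite{Weiss} use the Tate cohomology of a tensor square to define Wu classes of chain complexes over a ring with involution. Lemma~\ref{L:graded} is a cochain-level relative of the Tate diagonal of \cite[Chapter~III]{NS}.
\end{remark}

\subsection{Pairings that lift modulo $4$}

Let $L$ be a locally free sheaf of $\Z/4$-modules of rank $1$. It is classified by an element $\rho\in\HH^1((\Z/4)^\times)=\HH^1(\F_2)$, and $L/2L=\F_2$.

\begin{theorem}\label{T:lift}
Suppose that $\beta$ is the reduction modulo $2$ of a skew-symmetric pairing $\widetilde M\tensor\widetilde M\to L$, where $\widetilde M$ is locally free of finite rank over $\Z/4$. Then
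\begin{equation}\label{E:odd}
	(1+\rho t^{-1})\,\beta\approx\sum_{j\textup{ odd}}P(c_j)\,t^{-2j},
\end{equation}
and for every $x\in\HH^n(M)$,
\[
	x\cup_\beta x=\sum_{\substack{1\le j\le n\\ j\textup{ odd}}}\ \sum_{a=0}^{n-j}\rho^a\,\Sq^{n-j-a}(x\cup c_j).
\]
\end{theorem}

\begin{proof}
Let $\widetilde W:=\HOM(\widetilde M,\Z/4)$, and let $\delta$ be the Bockstein on $\HH^*_\tau(W\tensor W)$ defined by $\widetilde W\tensor\widetilde W$. It is computed by lifting each component to the complex $C^\bullet(\widetilde W\tensor\widetilde W)[t]$, in which the differential from $t^{i-1}$ to $t^i$ is $\pm(\tau+(-1)^i)$. So $\delta$ commutes with $t^2$, extends to $\RR^*(W\tensor W)$, and preserves $\Fil$.

Twisting $\widetilde W\tensor\widetilde W$ by an equivariant rank $1$ module with class $\epsilon\in\HH^1_\tau(\F_2)$ adds $2\epsilon\cup{}$ to the differential, so it replaces $\delta$ by $\delta+\epsilon$. The sign module $\sgn$ has class $t$. By hypothesis $\beta$ lifts to an invariant section of $\widetilde W\tensor\widetilde W\tensor L\tensor\sgn$. Hence
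\begin{equation}\label{E:delta beta}
	\delta\beta=(\rho+t)\beta.
\end{equation}

Next let $y\in C^j(W)$ be a cocycle. Lift it to $\tilde y\in C^j(\widetilde W)$, and write $d\tilde y=2y'$ with $y'$ a cocycle of $W$. Put $\tau':=(-1)^j\tau$. Then \eqref{E:Steenrod} says
\[
	d(\tilde y\cup_i\tilde y)=(\tau'+(-1)^i)(\tilde y\cup_{i-1}\tilde y)+2(y'\cup_i y+y\cup_i y').
\]
So for suitable signs, $\sum_i\pm(\tilde y\cup_i\tilde y)t^i$ is a lift of $P(y)$ to the complex for $\widetilde W\tensor\widetilde W\tensor\sgn^{\tensor j}$ whose coboundary is twice the left side of \eqref{E:cross terms}. Thus the Bockstein $\delta+jt$ kills $P(y)$ in $\RR^*(W\tensor W)$:
\begin{equation}\label{E:delta P}
	\delta P(y)=j\,t\,P(y).
\end{equation}

Apply $t^{-1}\delta$ to \eqref{E:Wu}, and use \eqref{E:delta beta} and \eqref{E:delta P}. The result is \eqref{E:odd}. Multiplying by $\sum_a\rho^at^{-a}$ gives $\beta\approx\sum_{a}\sum_{j\text{ odd}}\rho^aP(c_j)t^{-2j-a}$. Now multiply by $P(x)$ and take the coefficient of $t^0$, as in the proof of Theorem~\ref{T:general}.
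\end{proof}

%****************************************************************************
\section{The Weil pairing in higher degree}

Let $A\to S$ be an abelian scheme, and let $\lambda\colon A\to\Adual$ be a self-dual homomorphism. Cohomology of schemes is fppf cohomology; for smooth group schemes it agrees with \'etale cohomology. Let $e_m\colon A[m]\times\Adual[m]\to\mu_m$ be the Weil pairing, and put $e_m^\lambda(a,b):=e_m(a,\lambda b)$. This pairing is alternating, because $\lambda$ comes from a line sheaf locally on $S$ (see \cite[\S\S3.1, 3.3]{PR}). For sections $a,b$ of $A[2m]$ we have the standard compatibility
\begin{equation}\label{E:compatibility}
	e_m^\lambda(2a,2b)=e_{2m}^\lambda(a,b)^2.
\end{equation}
We write $\cup_\lambda$ for the cup product induced by $e_m^\lambda$, and $\cup$ for the one induced by $e_2$.

\subsection{Even degree}

\begin{theorem}\label{T:even}
Let $S$ be any scheme, let $m\ge1$, and let $n$ be even. For every $x\in\HH^n(S,A[m])$, the image of $x\cup_\lambda x$ in $\HH^{2n}(S,\mu_{2m})$ is $0$. In particular its image in $\HH^{2n}(S,\G_m)$ is $0$.
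\end{theorem}

\begin{proof}
By graded commutativity $x\cup_\lambda x$ is killed by $2$, which settles the case of odd $m$. Let $m$ be even. Write $e:=e_{2m}^\lambda$ additively, so that $e\tau=-e$. Since $A[2]=mA[2m]$ is killed by $m$, the pairing $e$ vanishes on $A[2]\times A[2]$.

Represent $x$ by $2\tilde x$ with $\tilde x\in C^n(A[2m])$. Then $y:=d\tilde x$ is a cocycle of $A[2]$. By \eqref{E:compatibility}, the class in question is represented by $2e(\tilde x\cup\tilde x)$. Since $n$ is even and $2y=0$, \eqref{E:Steenrod} gives
\begin{align*}
	d\,e(\tilde x\cup_1\tilde x)&=-2e(\tilde x\cup\tilde x)+e(y\cup_1\tilde x+\tilde x\cup_1y),\\
	d\,e(\tilde x\cup_2y)&=e(y\cup_1\tilde x+\tilde x\cup_1y)+e(y\cup_2y).
\end{align*}
The last term is $0$. Subtracting shows that $2e(\tilde x\cup\tilde x)$ is a coboundary.
\end{proof}

\subsection{The formula over $\Z[1/2]$}

Suppose that $2$ is invertible on $S$. Identify $\mu_2$ with $\F_2$, and use $e_2$ to identify $\Adual[2]$ with $A[2]^\vee$. For odd $j$, define
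\[
	c_{\lambda,j}:=c_j(e_2^\lambda)\in\HH^j(S,\Adual[2]).
\]
Let $\rho\in\HH^1(S,\mu_2)$ be the Kummer class of $-1$. As in \cite[\S3.4]{PR}, let $c_\lambda$ be the class of the $\Adual[2]$-torsor of symmetric line sheaves inducing $\lambda$.

\begin{theorem}\label{T:main}
Suppose that $2$ is invertible on $S$. The classes $c_{\lambda,j}$ are additive in $\lambda$ and commute with base change, and $c_{\lambda,1}=c_\lambda$. For every $S$-scheme $T$, every $n\ge0$, and every $x\in\HH^n(T,A[2])$, formula~\eqref{E:main} holds in $\HH^{2n}(T,\mu_2)$.
\end{theorem}

\begin{proof}
Additivity and base change hold for all Wu classes. By \cite[Proposition~3.2]{PR}, a symmetric line sheaf inducing $\lambda$ determines a $\mu_2$-valued quadratic refinement of $e_2^\lambda$, and this assignment is a map of $\Adual[2]$-torsors. So $c_{\lambda,1}=c_\lambda$ by Proposition~\ref{P:first classes}. By \eqref{E:compatibility}, Theorem~\ref{T:lift} applies on the \'etale site of $T$, with $\widetilde M=A[4]$ and $L=\mu_4$. The class of $\mu_4$ is $\rho$.
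\end{proof}

\begin{example}
For $n=1$ we recover $x\cup_\lambda x=x\cup c_\lambda$. For $n=2$ and $n=3$ we obtain, respectively,
\begin{align*}
	x\cup_\lambda x&=(\Sq^1+\rho)(x\cup c_\lambda),\\
	x\cup_\lambda x&=(\Sq^2+\rho\Sq^1+\rho^2)(x\cup c_\lambda)+x\cup c_{\lambda,3}.
\end{align*}
\end{example}

\subsection{Abelian varieties over a field}

Let $k$ be a field with $\Char k\ne2$, and write $\Sq:=\sum_r\Sq^r$. For $a\in\HH^1(k,\F_2)$ we have $a^2=\rho a$, so $\Sq a=(1+\rho)a$. The ring $\HH^*(k,\F_2)$ is generated in degree $1$, by Voevodsky's theorem \cite{Voevodsky}. The Cartan formula therefore gives
\begin{equation}\label{E:Sq field}
	\Sq y=(1+\rho)^i\,y\qquad\text{for }y\in\HH^i(k,\F_2).
\end{equation}

\begin{corollary}\label{C:field}
Let $S=\Spec k$ with $\Char k\ne2$, and put
\[
	\gamma_{\lambda,n}:=\sum_{\substack{1\le j\le n\\ j\textup{ odd}}}\binom{n+j-1}{n-j}\rho^{n-j}c_{\lambda,j}\in\HH^n(k,\Adual[2]).
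\]
Then $x\cup_\lambda x=x\cup\gamma_{\lambda,n}$ in $\HH^{2n}(k,\mu_2)$ for all $x\in\HH^n(k,A[2])$. If $n$ is even, then $\gamma_{\lambda,n}=0$. If $n$ is odd and $-1$ is a square in $k$, then $\gamma_{\lambda,n}=c_{\lambda,n}$.
\end{corollary}

\begin{proof}
The inner sum in \eqref{E:main} is the degree $2n$ part of $(1+\rho)^{-1}\Sq(x\cup c_{\lambda,j})$, which equals $(1+\rho)^{n+j-1}(x\cup c_{\lambda,j})$ by \eqref{E:Sq field}. If $n$ is even, then $n+j-1$ is even and $n-j$ is odd, so each binomial coefficient is even.
\end{proof}

\begin{remark}
If $\Char k=2$, then $\HH^i(k,\mu_2)=\HH^{i-1}(G_k,k_s^\times/k_s^{\times2})$, and this vanishes for $i\ge3$ since $G_k$ has $2$-cohomological dimension at most $1$. So $x\cup_\lambda x=0$ for all $x\in\HH^n(k,A[2])$ with $n\ge2$. Together with Corollary~\ref{C:field} and \cite{PR}, this computes the self cup product in every degree over every field.
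\end{remark}

\subsection{Jacobians}

Let $X$ be a smooth projective geometrically connected curve over $k$. Let $A$ be its Jacobian, with canonical principal polarization $\lambda$. Let $c_\calT\in\HH^1(k,A[2])$ be the class of the torsor of square roots of the canonical class $\omega$. By \cite[Theorem~3.9]{PR}, $\lambda(c_\calT)=c_\lambda$.

\begin{theorem}\label{T:Jacobian}
Suppose that $\Char k\ne2$, and that either
\begin{enumerate}[\upshape (a)]
\item $X$ has a closed point of odd degree, or
\item $X$ is a double cover of $\mathbb P^1_k$.
\end{enumerate}
Then for every $n\ge1$ and $x\in\HH^n(k,A[2])$,
\[
	x\cup_\lambda x=n\,\rho^{n-1}\,(x\cup_\lambda c_\calT)
\]
in $\HH^{2n}(k,\mu_2)$. In particular, if $c_\calT=0$, then $\cup_\lambda$ is alternating in every degree.
\end{theorem}

\begin{proof}
(a) Let $\pi\colon X\to\Spec k$ be the structure map. The Hochschild--Serre spectral sequence for $\HH^*(X,\F_2)$ has rows $\HH^*(k,\F_2)$, $\HH^*(k,A[2])$, $\HH^*(k,\F_2)$, and edge maps $\pi^*$ and $\pi_*$. The point of odd degree makes $\pi^*$ injective and $\pi_*$ surjective, so the spectral sequence degenerates. Hence $x$ is the image of some $y\in\HH^{n+1}(X,\F_2)$ with $\pi_*y=0$.

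Let $K\in\HH^2(X,\F_2)$ be the first Chern class of $\omega$. Since $\deg\omega$ is even, $\pi_*K=0$. By the Kummer sequence, the image of $K$ in $\HH^1(k,A[2])$ is the class of the fiber over $\omega$ of multiplication by $2$ on the Picard scheme, which is $c_\calT$. The spectral sequence is multiplicative, and the cup product on $\HH^1(X_{k_s},\mu_2)=A[2]$ is $e_2^\lambda$. Therefore
\[
	\pi_*(y^2)=x\cup_\lambda x,\qquad \pi_*(Ky)=x\cup_\lambda c_\calT.
\]

The relative Wu theorem \cite[Theorem~2.5 and \S2.4]{Benoist}, applied to $\pi$, states that
\begin{equation}\label{E:relative Wu}
	\Sq(\pi_*v)=\pi_*\bigl(\Sq(v)\,(1+\rho+K)^{-1}\bigr)\qquad\text{for }v\in\HH^*(X,\F_2).
\end{equation}
There are two canonical divisors with disjoint supports, so $K^2=0$, and $(1+\rho+K)^{-1}=(1+\rho)^{-1}+(1+\rho)^{-2}K$. Taking $v=y$ in \eqref{E:relative Wu} gives
\[
	(1+\rho)\,\pi_*\Sq y=\pi_*(K\Sq y).
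\]
Since $K$ lifts to $\HH^2(X,\mu_4)$, we have $\Sq^1K=\rho K$, so $\Sq K=K(1+\rho+K)$. Taking $v=Ky$ in \eqref{E:relative Wu} and using \eqref{E:Sq field} gives
\[
	\pi_*(K\Sq y)=\Sq(x\cup_\lambda c_\calT)=(1+\rho)^{n+1}(x\cup_\lambda c_\calT).
\]
Thus $\pi_*\Sq y=(1+\rho)^n(x\cup_\lambda c_\calT)$. Take the terms of degree $2n$, recalling that $\Sq^{n+1}y=y^2$.

(b) If $k$ is finite, then (a) applies. Otherwise some $k$-point of $\mathbb P^1$ is not a branch point, and a quadratic twist of $X$ has a $k$-point above it. Twisting does not change the Galois module $A[2]$ or its Weil pairing, and these determine $c_\calT=\lambda^{-1}c_1(e_2^\lambda)$. Apply (a) to the twist.
\end{proof}

\begin{remark}
The conclusion holds for all curves if $n=1$, by \cite{PR}, or if $n$ is even, by Corollary~\ref{C:field}. For odd $n\ge3$ we do not know whether it holds for curves satisfying neither (a) nor (b). Corollary~\ref{C:field} does apply to their Jacobians.
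\end{remark}

\subsection{Necessity of the higher classes}

\begin{lemma}\label{L:Fermat}
Let $F$ be the curve $X^4+Y^4+Z^4=0$ over $\C$. Let $G$ be the group generated by the commuting automorphisms $g\colon X\mapsto iX$ and $h\colon Y\mapsto iY$. Then $G$ fixes no theta characteristic of $F$.
\end{lemma}

\begin{proof}
Suppose that $G$ fixes the class of a line sheaf $\theta$ with $\theta^{\tensor2}\simeq\omega$. Lift $g,h$ to automorphisms $\tilde g,\tilde h$ of $\theta$, scaled so that $\tilde g^4=1$. Their commutator is a scalar $\zeta$. On $\theta^{\tensor2}$ they act as scalar multiples of the natural actions of $g$ and $h$, which commute. So $\zeta^2=1$.

The four points with $X=0$ are fixed by $g$ and permuted cyclically by $h$. Hence $\tilde g$ acts on the fibers at these points by $\mu,\mu\zeta,\mu\zeta^2,\mu\zeta^3$ for some $\mu$ with $\mu^4=1$. The product of these four numbers is $1$.

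On the other hand, Hilbert's Theorem~90 gives a nonzero $\tilde g$-invariant rational section of $\theta$. At each of the four points, $X/Z$ is a uniformizer. So if the section has order $m$ there, then $\tilde g$ acts on the fiber by $i^{\pm m}$, with a sign independent of the point. All other orbits of $g$ have size $4$. So the product is $i^{\pm\deg\theta}=-1$, a contradiction.
\end{proof}

\begin{theorem}\label{T:needed}
Let $n$ be odd, and let $k=\C((s_1))\cdots((s_{2n}))$. There exist a principally polarized abelian variety $(A,\lambda)$ over $k$ and a class $x\in\HH^n(k,A[2])$ such that $c_{\lambda,j}=0$ for all odd $j\ne n$, but $x\cup_\lambda x\ne0$ in $\HH^{2n}(k,\G_m)$.
\end{theorem}

\begin{proof}
Let $H:=\HH_1(F(\C),\Z)$, and let $\beta$ be the intersection pairing on $V:=H/2H$. Let $\Pi:=\widehat\Z^2$ act through a surjection to $G$. Theta characteristics correspond equivariantly to quadratic refinements of $\beta$ \cite{Mumford}. So Lemma~\ref{L:Fermat} and Proposition~\ref{P:first classes} show that $c:=c_1(\beta)\in\HH^1(\Pi,V^\vee)$ is nonzero. By Poincar\'e duality for $\Pi$, there is $x_0\in\HH^1(\Pi,V)$ with $x_0\cup c\ne0$. Then $x_0\cup_\beta x_0\ne0$ in $\HH^2(\Pi,\F_2)$, by Theorem~\ref{T:general}. Also, $\beta$ lifts to a skew-symmetric $\Z/4$-valued pairing, and $\Pi$ has cohomological dimension $2$, so \eqref{E:odd} reads
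\begin{equation}\label{E:one term}
	\beta\approx P(c)\,t^{-2}.
\end{equation}

Since $n$ is odd, $H^{\tensor n}$ is a unimodular symplectic lattice. The finite group $G^n$ acts on it, and so fixes a point of the corresponding Siegel space. This point is a principally polarized complex abelian variety with an action of $G^n$, whose first homology is $H^{\tensor n}$. The absolute Galois group of $k$ is isomorphic to $\Pi^n$. Let $(A,\lambda)$ be the twist of this abelian variety by $\Pi^n\to G^n$. Then $(A[2],e_2^\lambda)$ is the external tensor product of $n$ copies of $(V,\beta)$.

Multiplying the $n$ pullbacks of \eqref{E:one term} and using \eqref{E:Cartan} gives $e_2^\lambda\approx P(c\times\dots\times c)\,t^{-2n}$. So $c_{\lambda,j}=0$ for $j\ne n$. For $x:=x_0\times\dots\times x_0$, the class $x\cup_\lambda x$ is the external product of $n$ copies of $x_0\cup_\beta x_0$, so it generates $\HH^{2n}(k,\mu_2)=\F_2$. Finally, $k_s^\times$ modulo torsion is uniquely divisible, so $\HH^{2n}(k,\G_m)=\HH^{2n}(\widehat\Z^{2n},\Q/\Z)=\Q/\Z$, and $\HH^{2n}(k,\mu_2)$ injects into it.
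\end{proof}

In particular, the identity of Theorem~\ref{T:Jacobian} fails for general principally polarized abelian varieties in every odd degree $n\ge3$.

\subsection{Failure in characteristic $2$}

Let $k=\overline\F_2((q))$, and let $E$ be the Tate curve over $k$, with its principal polarization $\lambda$. The line sheaf $\OO_E(0)$ is symmetric, so $c_\lambda=0$. The group scheme $E[2]$ is an extension of $\Z/2$ by $\mu_2$, and $k$ is a $C_1$ field, so $\HH^j(k,E[2])=0$ for $j\ge2$. Consider any formula expressing $x\cup_\lambda x$, for all $k$-schemes $T$, through additive operations applied to products $x\cup c_j$, where $c_1=c_\lambda$ and $c_j\in\HH^j(k,E[2])$ for $j\ge2$. It would force $x\cup_\lambda x=0$. The next theorem shows that there is no such formula.

\begin{theorem}\label{T:char 2}
For every odd $n\ge3$ there exist a smooth $k$-variety $T$ and a class $x\in\HH^n(T,E[2])$ such that $x\cup_\lambda x\ne0$ in $\HH^{2n}(T,\G_m)$.
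\end{theorem}

The proof needs two lemmas. Let $\Gamma:=(\Z/4)^2$. A \defi{$\Gamma$-lattice} is a $\Z\Gamma$-module that is free of finite rank over $\Z$.

\begin{lemma}\label{L:lattice}
For every odd $n\ge3$ there exist a $\Gamma$-lattice $\Lambda$, a primitive vector $\chi\in\Lambda^\Gamma$, and $z\in\HH^n(\Gamma,\Z)$ such that $z\chi\in2\HH^n(\Gamma,\Lambda)$ but $z^2\chi\ne0$ in $\HH^{2n}(\Gamma,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\delta_m\colon\HH^i(\Gamma,\Z/m)\to\HH^{i+1}(\Gamma,\Z)$ be the Bockstein. Let $a_1,a_2\in\HH^1(\Gamma,\Z/4)$ be the projections, and put $b_i:=\delta_4a_i$ and $z_0:=\delta_4(a_1a_2)$. By the K\"unneth formula, $\HH^*(\Gamma,\Z/4)$ is free over $(\Z/4)[b_1,b_2]$ with basis $1,a_1,a_2,a_1a_2$, and $\HH^n(\Gamma,\Z)$ is a direct sum of copies of $\Z/4$. In particular $\delta_4$ maps onto $\HH^n(\Gamma,\Z)$, so this group lies in $\Z[b_1,b_2]z_0$.

Modulo $2$ we have $z_0=b_1a_2+a_1b_2$, and hence $\Sq^2z_0=b_1^2a_2+a_1b_2^2$. By \eqref{E:Steenrod}, $d(z_0\cup_1z_0)=-2z_0\cup z_0$. Since $\delta_2a_i=2b_i$, this gives
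\[
	z_0^2=\delta_2\Sq^2z_0=2b_1b_2(b_1+b_2).
\]
Put $z:=b_1^{(n-3)/2}z_0$. Then $z^2$ is nonzero, even modulo $4$. An element of $\HH^n(\Gamma,\Z)$ killed by $2$ lies in $2\Z[b_1,b_2]z_0$, and $2z_0^2=0$. So
\begin{equation}\label{E:zw}
	zw=0\qquad\text{for all }w\in\HH^n(\Gamma,\Z)\text{ with }2w=0.
\end{equation}

Let $Q_\bullet\to\Z$ be a resolution by finitely generated free $\Z\Gamma$-modules. Let $\Omega$ be the image of $Q_n$ in $Q_{n-1}$, and let $\iota\colon\Omega\to Q_{n-1}$ be the inclusion, which is split over $\Z$. Let $\eta\in\HH^n(\Gamma,\Omega)$ be the tautological class. Then $z=f_*\eta$ for some equivariant $f\colon\Omega\to\Z$. By dimension shifting, $w\mapsto\eta w$ is an isomorphism $\HH^n(\Gamma,\Z)\to\HH^{2n}(\Gamma,\Omega)$. Define $\Lambda$ by the exact sequence
\[
	0\to\Omega\xrightarrow{(f,\,-2,\,\iota)}\Z\oplus\Omega\oplus Q_{n-1}\to\Lambda\to0,
\]
and let $\chi$ be the image of $(1,0,0)$. Because $\iota$ is split over $\Z$, the module $\Lambda$ is a lattice and $\chi$ is primitive. The image $(z,-2\eta,0)$ of $\eta$ dies in $\HH^n(\Gamma,\Lambda)$, so $z\chi$ is divisible by $2$. If $z^2\chi=0$, then $(z^2,0,0)$ is the image $(zw,-2\eta w,0)$ of some $\eta w$. Then $2w=0$ and $zw=z^2\ne0$, contradicting \eqref{E:zw}.
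\end{proof}

\begin{lemma}\label{L:variety}
Let $\Lambda$ be a $\Gamma$-lattice, let $\chi\in\Lambda^\Gamma$ be primitive, and let $n\ge1$. There exist a smooth $k$-variety $T$, a $\Gamma$-torsor over $T$, and a homomorphism $\Lambda\to\G_m$ from the associated locally constant sheaf, such that $\chi$ maps to $q$ and $\HH^{2n}(\Gamma,\Lambda)\to\HH^{2n}(T,\G_m)$ is injective.
\end{lemma}

\begin{proof}
We approximate a classifying space in the manner of Godeaux and Serre, and detect classes with a form of the crystalline first Chern class. Let $R$ be the ring of Witt vectors of $\overline\F_2$ modulo $16$. Write $[v]$ for the element of the group ring $R[\Lambda]$ given by $v\in\Lambda$, and put
\[
	B:=R[\Lambda]\tensor_{R[q^{\pm1}]}R((q)),\qquad\text{where }q\mapsto[\chi].
\]
Since $\chi$ is primitive, $B$ is a Laurent polynomial ring over the Artinian ring $R((q))$. Let $B'$ be the polynomial ring over $B$ in $16n$ variables, which $\Gamma$ permutes freely. Let $Y\subset\Spec B'$ be the open set where no nontrivial element of $\Gamma$ fixes the vector of these variables. Its complement has codimension at least $8n$, and $B'$ is Cohen--Macaulay, so
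\begin{equation}\label{E:depth}
	\HH^0(Y,\OO)=B',\qquad \HH^i(Y,\OO)=0\quad\text{for }0<i<8n-1.
\end{equation}
Let $T':=Y/\Gamma$, and let $T$ be its reduction modulo $2$. Then $Y\to T'$ is a $\Gamma$-torsor, and $T$ is a smooth $k$-variety with the same \'etale site as $T'$. The map $v\mapsto[v]$ gives homomorphisms $\Lambda\to\OO_{T'}^\times\to\OO_T^\times$.

Define a $\Gamma$-equivariant derivation $\partial\colon B'\to\Lambda\tensor B'$, vanishing on $R$ and on the polynomial variables, by
\[
	\partial[v]=v\tensor[v],\qquad \partial\varphi(q)=\chi\tensor q\varphi'(q)\quad\text{for }\varphi\in R((q)).
\]
It descends to a derivation of \'etale sheaves $\OO_{T'}\to\Lambda\tensor\OO_{T'}$. The divided powers on the ideal $(2)$ define a logarithm on $1+2\OO_{T'}$, and $\partial\log u=\partial u/u$ there. So we have a map of complexes in degrees $-1$ and $0$,
\[
	\bigl[\,1+2\OO_{T'}\to\OO_{T'}^\times\,\bigr]\longrightarrow\bigl[\,\OO_{T'}\xrightarrow{\ \partial\ }\Lambda\tensor\OO_{T'}\,\bigr],
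\]
given by $\log$ and by $u\mapsto\partial u/u$. The source is a resolution of $\OO_T^\times$. By \eqref{E:depth} and the Hochschild--Serre spectral sequence of $Y\to T'$, the degree $2n$ hypercohomology of the target is the degree $2n$ hypercohomology of $\Gamma$ with coefficients in $[B'\to\Lambda\tensor B']$.

The ring $B$ is the direct sum of the modules $R((q))[v]$, for $v\in\Lambda/\Z\chi$. Define $\varepsilon\colon B'\to R$ by setting the polynomial variables equal to $0$, projecting to the summand $R((q))$, and taking the coefficient of $q^0$. Then $\varepsilon$ is $\Gamma$-invariant and $(1\tensor\varepsilon)\partial=0$. We obtain maps
\[
	\HH^{2n}(\Gamma,\Lambda)\to\HH^{2n}(T,\G_m)\to\HH^{2n}(\Gamma,\Lambda\tensor R).
\]
Since $\partial[v]/[v]=v\tensor1$, the composition is the natural map. It is injective, because $\#\Gamma=16$ kills $\HH^{2n}(\Gamma,\Lambda)$ and $\Z/16$ is a direct summand of $R$.
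\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char 2}]
Take $\Lambda,\chi,z$ from Lemma~\ref{L:lattice} and $T$ from Lemma~\ref{L:variety}. Write $z$ also for its image in $\HH^n(T,\Z)$, and write $q_*$ for the map on cohomology induced by $\Z\to\G_m$, $a\mapsto q^a$. By the two lemmas, $q_*z=2u$ for some $u\in\HH^n(T,\G_m)$, and $q_*(z^2)\ne0$.

Define an fppf sheaf $N$ by the exact sequence
\[
	0\to N\to\G_m\times\Z\xrightarrow{(\alpha,a)\mapsto\alpha^2q^{-a}}\G_m\to0.
\]
Then $(u,z)$ lifts to a class $\tilde x\in\HH^n(T,N)$. By \cite[\S\S8.7--8.8]{KM}, $E[2]$ is the quotient of $N$ by the subgroup generated by $(q,2)$, and the Weil pairing pulls back to
\[
	\bigl((\alpha,a),(\alpha',a')\bigr)\mapsto\alpha^{a'}/(\alpha')^{a}.
\]
Let $x$ be the image of $\tilde x$ in $\HH^n(T,E[2])$. Since $n$ is odd, in $\HH^{2n}(T,\G_m)$ we have
\[
	x\cup_\lambda x=u\cup z-z\cup u=2u\cup z=q_*(z^2)\ne0.\qedhere
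\]
\end{proof}

\end{document}
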